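\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\area}{Area}

\title[Weighted graphs on nonpositively curved surfaces]{Delaunay decompositions minimizing energy over all nonpositively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize the Dirichlet energy of a weighted graph on a closed surface of non-positive Euler characteristic over all nonpositively curved metrics of unit area. We show that the minimizer exists and is unique. It is a Euclidean cone surface on which the graph is a weighted Delaunay decomposition inducing the edge weights up to scale. The decompositions that arise are exactly those whose vertex weight is maximal at every cone point. This extends a theorem of Lam from the torus to every genus. The direct analogue of his theorem for translation surfaces is false.
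\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed connected surface with $\chi(S)\le 0$, orientable or not. Fix a cellular decomposition $G=(V,E,F)$ of $S$, with inclusion $f:(V,E)\to S$, and edge weights $c:E\to\mathbb{R}_{>0}$. Lifts to the universal cover carry a tilde, and $\Gamma$ is the deck group. Until Section \ref{sec:general} we take $G$ to be \emph{essentially 3-connected}, meaning that $(\tilde V,\tilde E)$ is simple and 3-connected.

When $S$ is a torus, Lam \cite[Theorem 1.1]{Lam22} proved that a realization of the graph in a flat torus of unit area has the least energy among all such realizations if and only if it is a weighted Delaunay decomposition inducing $c$ up to scale. He noted that in higher genus the question is related to translation surfaces, and left the connection with Delaunay decompositions open. We extend his theorem to every genus. We begin with the two sides of the correspondence. \medskip

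\noindent\textbf{Energy minimization.} A \emph{nonpositively curved surface} $X$ is the surface $S$ with a locally CAT(0) length metric inducing its topology. Its area is the 2-dimensional Hausdorff measure. Examples are Riemannian metrics of curvature at most $0$, translation surfaces, and Euclidean or hyperbolic cone metrics with cone angles at least $2\pi$. A \emph{realization} is a map $h:(V,E)\to X$ homotopic to $f$ that sends edges to possibly constant geodesics. If these have lengths $\ell_{ij}$, its Dirichlet energy is
\[
D_c(h)=\frac12\sum_{ij\in E}c_{ij}\ell_{ij}^2 .
\]
We write $\mathcal{D}_c$ for this energy as a function of all pairs $(X,h)$ with $\area(X)=1$. Two pairs are identified if they differ by an isometry homotopic to the identity. On the torus every such $X$ is flat, and $\mathcal{D}_c$ is the function studied in \cite{Lam22}. For $\chi(S)<0$ its domain is infinite dimensional. \smallskip

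\noindent\textbf{Question A:} Does $\mathcal{D}_c$ have a minimizer? If so, is it unique, and what is its geometry? \medskip

\noindent\textbf{Weighted Delaunay decompositions.} Suppose $h$ extends to a homeomorphism $S\to X$, homotopic to the identity, that turns every face into a strictly convex Euclidean polygon. Then $X$ is a Euclidean cone surface. Its \emph{cone points} are the vertices with angle sum larger than $2\pi$. Let $w:V\to\mathbb{R}$. For a face $\phi$ laid out in the plane with vertices $p_i$, a \emph{power center} is a point $o_\phi$ such that $|o_\phi-p_i|^2-w_i$ is the same for all vertices of $\phi$. Let $s_{\phi,ij}$ be its distance from the line $p_ip_j$, counted positively on the side of $\phi$. We call $h$ a \emph{weighted Delaunay decomposition} with vertex weight $w$ if every face has a power center and the \emph{canonical edge weight}
\begin{equation}\label{eq:canonical}
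c^w_{ij}:=\frac{s_{\phi,ij}+s_{\phi',ij}}{\ell_{ij}}
\end{equation}
is positive on every edge, where $\phi,\phi'$ are the faces on its two sides (compare \cite{BI,Gl}). \smallskip

\noindent\textbf{Question B:} Which weighted Delaunay decompositions minimize the energy defined by their own canonical edge weights? \smallskip

On the torus all of them do. In higher genus this fails, even if the competitors are only nearby translation surfaces in the same stratum (Example \ref{ex:L}). One condition has to be added. We call $w$ \emph{admissible} if $w_i=\max_V w$ at every cone point $i$.

\begin{theorem}\label{thm:main}
Let $G$ be an essentially 3-connected cellular decomposition of a closed surface with $\chi(S)\le0$, and let $c:E\to\mathbb{R}_{>0}$. Then $\mathcal{D}_c$ has exactly one minimizer. For a nonpositively curved surface $X$ of unit area, a realization $h$ and a number $k>0$, the following are equivalent:
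\begin{enumerate}[(i)]
\item $(X,h)$ is the minimizer of $\mathcal{D}_c$ and its energy is $k$.
\item $X$ is a Euclidean cone surface, $h$ is a weighted Delaunay decomposition with an admissible vertex weight $w$, and $c=k\,c^w$.
\end{enumerate}
We write $X_c$ for this optimal surface and $k_c$ for the minimal energy.
\end{theorem}

A flat torus has no cone points, so in genus one this is the equivalence of (i) and (iii) in Lam's theorem. His statement (ii) places the reciprocal diagram on the same torus. This also persists: the weighted Voronoi diagram of $X_c$ realizes the dual graph on $X_c$, with edge lengths $c_{ij}\ell_{ij}/k_c$ (Proposition \ref{prop:voronoi}).

The optimal surface also controls the energy in targets that are not surfaces. A \emph{Hadamard space} is a complete CAT(0) space. Discrete harmonic maps to such spaces are recalled in Definition \ref{def:harmonic}. We write $\mathcal{E}$ for the Dirichlet energy \cite{KS93} of an equivariant Lipschitz map over a fundamental domain, normalized to be $\frac12\int|d\varphi|^2$ for Riemannian targets.

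\begin{theorem}\label{thm:target}
Let $\Gamma$ act by isometries on a Hadamard space $Y$. Every equivariant harmonic map $h:\tilde V\to Y$ extends to an equivariant Lipschitz map $\varphi:\tilde X_c\to Y$ with
\[
D_c(h)\ \ge\ k_c\,\mathcal{E}(\varphi).
\]
\end{theorem}

The case $Y=\mathbb{C}$ tells us when $X_c$ is a translation surface (Corollary \ref{cor:translation}). Existence and uniqueness of the minimizer hold for every cellular decomposition, with no connectivity assumption (Section \ref{sec:general}).

The proofs rest on one observation. A product of harmonic maps is harmonic, so the squared edge lengths of all harmonic maps to all Hadamard spaces form a convex cone. On this cone the energy is linear and the area is concave. The vertex weights appear as Lagrange multipliers for the curvature constraints, and admissibility is the sign condition on these multipliers.

\subsection{Related work}

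The closest results are \cite{Lam22} and the toroidal Maxwell--Cremona--Delaunay correspondence of Erickson and Lin \cite{EL}, on which it builds. For genus at least two, Kajigaya and Tanaka \cite{KT} found a unique minimizer among hyperbolic metrics, and Lam \cite{Lam24} identified it as a hyperbolic weighted Delaunay decomposition. After scaling, these hyperbolic surfaces are among our competitors, and Theorem \ref{thm:main} shows that they are never optimal in the larger class. Katz and Sabourau \cite{KaS} proved that nonpositively curved surfaces extremal for a different functional, the systole, are flat with finitely many cone points.

Several ingredients are known. The cotangent formula is from Pinkall and Polthier \cite{PP}. Gu, Guo, Luo and Zeng \cite{GGLZ} used convexity in the squared edge lengths to show that cotangent weights determine a polyhedral metric up to scale. Formulas for power centers like those in Section \ref{sec:delaunay} appear in \cite{Gl,dG}. Proposition \ref{prop:angle} is the angle estimate of Petrunin and Stadler \cite{PS} for metric minimizing graphs; see also \cite{CdV,HS}. Proposition \ref{prop:tutte} is a form of Tutte's theorem \cite{Tu,CdV}, proved with the $K_{3,3}$ argument of \cite{Tu,vdH}.

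We do not treat metrics of prescribed area and curvature at most $\kappa<0$, which would interpolate between Theorem \ref{thm:main} and \cite{Lam24}. Products do not preserve that curvature bound.

\section{Harmonic maps to Hadamard spaces}

We use the following facts about a Hadamard space $Y$.
\begin{enumerate}[(H1)]
\item If $\sigma$ is a unit speed geodesic starting at $p\ne q$, the right derivative of $d(\sigma(t),q)$ at $0$ is $-\cos\angle_p(\sigma,q)$. Angles are at most their Euclidean comparison angles, and the completed space of directions at $p$ is CAT(1) \cite[II.1.7, II.3.6, II.3.19]{BH}.
\item If one angle of a geodesic triangle equals its comparison angle, the convex hull of the triangle is isometric to the solid comparison triangle \cite[II.2.9]{BH}.
\item For every geodesic triangle there is a 1-Lipschitz map from the solid comparison triangle to $Y$ taking each side isometrically to the corresponding side \cite{Re}.
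\end{enumerate}

Suppose $\Gamma$ acts on $Y$ by isometries. An equivariant map $h:\tilde V\to Y$ has edge lengths $\ell_{ij}=d(h_i,h_j)$ and hence an energy $D_c(h)$. Realizations in $X$ lift to equivariant maps to $Y=\tilde X$, and every such map comes from a realization. We use the same letter for both.

\begin{definition}\label{def:harmonic}
An equivariant map $h:\tilde V\to Y$ is \emph{harmonic} if, for every $i\in\tilde V$, the point $h_i$ minimizes
\[
\Phi_i(q):=\sum_j c_{ij}\,d(q,h_j)^2,
\]
where $j$ runs over the neighbors of $i$.
\end{definition}

\begin{proposition}\label{prop:exist}
Every nonpositively curved surface $X$ admits a realization of least energy, and every such realization is harmonic.
\end{proposition}

\begin{proof}
Existence follows from the Arzel\`a--Ascoli theorem, since $X$ is compact and a bound on the energy bounds all edge lengths. Let $h$ have least energy. The function $\Phi_i$ is uniformly convex, so it has a unique minimum point $b_i$, and $b$ is equivariant. Let $h^t_i$ be the point at fraction $t$ of the geodesic from $h_i$ to $b_i$. The triangle inequality through the midpoint of $h_i$ and $h_j$, together with (H1), gives
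\[
d(h_i^t,h_j^t)^2-\ell_{ij}^2\le \big(d(h_i^t,h_j)^2-\ell_{ij}^2\big)+\big(d(h_i,h_j^t)^2-\ell_{ij}^2\big)+o(t).
\]
This also holds when $\ell_{ij}=0$. Summing and using the convexity of $\Phi_i$,
\[
0\le D_c(h^t)-D_c(h)\le \frac t2\sum_{i\in V}\big(\Phi_i(b_i)-\Phi_i(h_i)\big)+o(t).
\]
Hence $h=b$.
\end{proof}

\begin{proposition}\label{prop:tutte}
Let $X$ be a Riemannian surface of constant curvature $0$ or $-1$ and let $h$ be a harmonic realization. Then no three distinct vertices of a face of $\tilde G$ have collinear images in $\tilde X$.
\end{proposition}

\begin{proof}
Harmonicity reads $\sum_j c_{ij}\log_{h_i}h_j=0$. It implies:
\begin{itemize}
\item[($*$)] if $h_i$ lies on a line and all neighbors of $i$ are mapped to one closed side of it, then they are all mapped to the line.
\end{itemize}
Fix a line with signed distance function $\lambda$, and put $V_\pm=\{i:\pm\lambda(h_i)>0\}$. The map $h$ is a quasi-isometry from $\tilde G$ to $\tilde X$, so both sets are infinite. We claim that they span connected subgraphs.

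Suppose that $s=\sup_C\lambda\circ h$ is finite for a component $C$ of $V_+$. Choose $i\in \tilde V$ and $\gamma_n\in\Gamma$ with $\gamma_ni\in C$ and $\lambda(h_{\gamma_ni})\to s$. A subsequence of $\lambda\circ\gamma_n$ converges to the signed distance $\lambda'$ from a line, and $\lambda'(h_i)=s>0$. If $j$ is joined to $i$ by a path on which $\lambda'\circ h>0$, then $\gamma_nj\in C$ for large $n$, so $\lambda'(h_j)\le s$. The set $\{\lambda'\le s\}$ is convex. Applying ($*$) to its supporting line at $h_i$ shows that $\lambda'(h_j)=s$ for all neighbors $j$ of $i$. By induction $\lambda'\circ h\equiv s$, which is impossible for a quasi-isometry. So $\lambda\circ h$ is unbounded on every component of $V_+$. On the other hand, there is $r$ such that every path in $\tilde X$ between images of vertices can be followed within distance $r$ by an edge path. As $\{\lambda>r\}$ is connected, all vertices mapped into it lie in one component of $V_+$. Thus $V_+$ is connected, and so is $V_-$.

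Now suppose three distinct vertices of a face are mapped to the line. By Menger's theorem there are three disjoint paths from them to $V_+$. Stop each path at the first vertex having a neighbor in $V_+\cup V_-$. The resulting paths $P_1,P_2,P_3$ are mapped to the line, and by ($*$) each is adjacent to both $V_+$ and $V_-$. Add a vertex $v$ inside the face and join it to the three given vertices. Then $\{v\},V_+,V_-$ and $P_1,P_2,P_3$ give a $K_{3,3}$ minor in a planar graph, a contradiction.
\end{proof}

\section{The cone of squared edge lengths}

Since $\tilde G$ is simple and 3-connected, its faces are bounded by simple cycles. Subdivide the faces of $G$ by diagonals to get a triangulation $T$ with edge set $E'\supset E$, and extend $c$ by zero on the diagonals.

A \emph{length vector} is a vector $x\in\mathbb{R}_{\ge0}^{E'}$ such that the numbers $\sqrt{x_{ij}}$ satisfy the weak triangle inequalities on every triangle of $T$. It is \emph{non-degenerate} if they are all strict. It assigns to each triangle $\Delta$ a possibly degenerate Euclidean triangle. The Gram matrix $P_\Delta(x)$ of two of its sides is positive semi-definite and linear in $x$. We put
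\[
A(x)=\frac12\sum_\Delta\sqrt{\det P_\Delta(x)},\qquad D_c(x)=\frac12\sum_{ij\in E'}c_{ij}x_{ij}.
\]
For non-degenerate $x$ the triangles glue to a cone surface $X_x$ of area $A(x)$, with angle sums $\theta_i(x)$. It is nonpositively curved exactly when all $\theta_i(x)\ge2\pi$. In that case $f$ is a realization in $X_x$ with energy $D_c(x)$.

\begin{proposition}\label{prop:concave}
Let $x,y$ be length vectors with $x$ non-degenerate. Then $dA_x(y)$ is the total Dirichlet energy of the affine maps from the triangles of $x$ to those of $y$. Moreover $dA_x(y)\ge A(y)$, with equality only if $y$ is a multiple of $x$.
\end{proposition}

\begin{proof}
Let a triangle have area $a$ with respect to $x$, and let $M$ be the linear part of its affine map. Its area with respect to $x+ty$ is $a\sqrt{\det(I+tM^TM)}$. The derivative at $t=0$ is $\frac a2|M|^2\ge a|\det M|$, with equality only if $M^TM$ is a multiple of $I$. If equality holds on all triangles, these multiples agree across common edges.
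\end{proof}

Every equivariant map $h:\tilde V\to Y$ has the length vector $y_{ij}=d(h_i,h_j)^2$, $ij\in E'$, and $D_c(h)=D_c(y)$. Let $\mathcal{K}$ be the set of length vectors of all harmonic maps, for all isometric actions of $\Gamma$ on all Hadamard spaces.

\begin{proposition}\label{prop:cone}
$\mathcal{K}$ is a convex cone and contains a non-degenerate vector.
\end{proposition}

\begin{proof}
Scaling the metric of $Y$ scales the length vector. If $h,h'$ are harmonic maps to $Y,Y'$, then $(h,h')$ is a harmonic map to the Hadamard space $Y\times Y'$, and the length vectors add. Propositions \ref{prop:exist} and \ref{prop:tutte} provide a non-degenerate vector.
\end{proof}

\begin{proposition}\label{prop:angle}
Let $q_1,\dots,q_n,q_{n+1}=q_1$ be points of a Hadamard space and let $c_1,\dots,c_n\ge0$ be not all zero. Suppose $p$ minimizes $\sum_jc_j\,d(\cdot,q_j)^2$ and differs from all $q_j$. Then the comparison angles at $p$ of the triangles $pq_jq_{j+1}$ sum to at least $2\pi$. In particular, $\theta_i(y)\ge2\pi$ for every non-degenerate $y\in\mathcal{K}$ and every $i$.
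\end{proposition}

\begin{proof}
Otherwise, by (H1), the directions $\xi_j$ from $p$ to $q_j$ lie on a closed polygon of length less than $2\pi$ in a CAT(1) space. Choose points $a,b$ dividing it into two arcs of equal length, and let $m$ be the midpoint of the geodesic from $a$ to $b$. Since $d(\xi_j,a)+d(\xi_j,b)<\pi$, comparison with the sphere gives
\[
\cos d(\xi_j,m)\ge\frac{\cos d(\xi_j,a)+\cos d(\xi_j,b)}{2\cos\frac12d(a,b)}>0 .
\]
By (H1), moving $p$ in a direction close to $m$ decreases its distance to every $q_j$, a contradiction.
\end{proof}

Given an equivariant $h:\tilde V\to Y$, map each triangle of $\tilde T$ affinely onto its comparison triangle, and then into $Y$ by (H3). We choose these maps equivariantly. They agree along edges and define an equivariant map $\varphi:\tilde S\to Y$, which we call a \emph{filling} of $h$.

\begin{proposition}\label{prop:area}
Let $h$ be a realization in a nonpositively curved surface $X$, with length vector $y$. Then $\area(X)\le A(y)$. If equality holds and $y$ is non-degenerate, then $(X,h)=(X_y,f)$.
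\end{proposition}

\begin{proof}
A filling $\varphi$ descends to a map $\bar\varphi:S\to X$ homotopic to the identity. It has degree one modulo $2$, so it is onto. Thus $X$ is covered by 1-Lipschitz images of the comparison triangles, which proves the inequality.

Assume equality holds and $y$ is non-degenerate. We first show that the triangles are flat. Suppose a triangle $h_ih_jh_l$ has angle at $h_j$ smaller than its comparison angle. By (H1), for a point $m$ of $[h_j,h_l]$ close to $h_j$, the number $d(h_i,m)^2$ is smaller than its comparison value by some $\varepsilon>0$. Let $\beta,\beta'$ be the comparison angles at $h_j,h_l$. The derivative of the area of a Euclidean triangle with respect to a squared side is a quarter of the cotangent of the opposite angle. Apply the inequality of Proposition \ref{prop:concave} to the two parts of the subdivided comparison triangle. It shows that the comparison triangles of $h_ih_jm$ and $h_imh_l$ together have less area than that of $h_ih_jh_l$, by at least $\frac\varepsilon4(\cot\beta+\cot\beta')>0$. Filling these two triangles instead gives $\area(X)<A(y)$, a contradiction. So by (H2) we may choose $\varphi:\tilde X_y\to\tilde X$ to map every triangle isometrically onto a convex set.

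By invariance of domain, $\bar\varphi$ is open wherever it is locally injective. It cannot identify two distinct points of local injectivity. Indeed, disjoint neighborhoods of them would have images overlapping in a set of positive area, and then $\area(X)<A(y)$. So $\bar\varphi$, and hence $\varphi$, is injective on the union of the open triangles. It follows that they are locally injective at interior points of edges as well. Therefore $\bar\varphi$ embeds $S\setminus V$ as an open subset of $X$. The complement of this subset lies in $\bar\varphi(V)$ and has $|V|$ points, as one sees by counting ends. Hence $\bar\varphi$ is a homeomorphism.

Finally, a geodesic of $\tilde X$ meets the convex image of each triangle in a segment, so it pulls back to a path of the same length. The 1-Lipschitz map $\varphi$ is therefore an isometry, and it carries $f$ to $h$.
\end{proof}

\section{Weighted Delaunay decompositions of cone surfaces}\label{sec:delaunay}

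Let $x$ be non-degenerate and $w:V\to\mathbb{R}$. Every triangle has a unique power center $o$, determined by
\begin{equation}\label{eq:center}
\langle o-p_i,\,p_j-p_i\rangle=\tfrac12\,(\ell_{ij}^2+w_i-w_j).
\end{equation}
So Equation \eqref{eq:canonical} defines $c^w:E'\to\mathbb{R}$, with no condition on the sign. Lay out the two triangles at an edge $ij$ in $\mathbb{C}$. By \eqref{eq:center} their power centers lie on a common perpendicular to the edge, and so
\begin{equation}\label{eq:reciprocal}
o_{\mathrm{left}(ij)}-o_{\mathrm{right}(ij)}=\sqrt{-1}\,c^w_{ij}\,(p_j-p_i).
\end{equation}
In particular $c^w_{ij}=0$ exactly when the two centers coincide.

\begin{proposition}\label{prop:formula}
For every $y\in\mathbb{R}^{E'}$,
\begin{equation}\label{eq:formula}
\frac12\sum_{ij\in E'}c^w_{ij}\,y_{ij}=dA_x(y)-\frac12\sum_{i\in V}w_i\,(d\theta_i)_x(y).
\end{equation}
Furthermore, $\sum_iw_i(d\theta_i)_x=0$ only if $w$ is constant.
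\end{proposition}

\begin{proof}
Consider a triangle $ijl$ with area $a$, angles $\alpha_i,\alpha_j,\alpha_l$ and outward unit normals $n_{ij},n_{jl},n_{li}$. Extend $w$ to it affinely. By \eqref{eq:center} the power center is the circumcenter minus $\frac12\nabla w$. Its signed distance from the side $ij$ is thus
\[
s_{ij}=\tfrac12\ell_{ij}\cot\alpha_l+\tfrac12\langle\nabla w,n_{ij}\rangle .
\]
The first term is $\partial a/\partial\ell_{ij}$. For the second, the cosine law gives
\[
\frac{\partial\alpha_l}{\partial\ell_{ij}}=\frac{\ell_{ij}}{2a},\qquad
\frac{\partial\alpha_i}{\partial\ell_{ij}}=-\frac{\ell_{jl}\cos\alpha_j}{2a},\qquad
\frac{\partial\alpha_j}{\partial\ell_{ij}}=-\frac{\ell_{li}\cos\alpha_i}{2a},
\]
while $\nabla w=-\frac1{2a}(w_i\ell_{jl}n_{jl}+w_j\ell_{li}n_{li}+w_l\ell_{ij}n_{ij})$. Hence
\[
\langle\nabla w,n_{ij}\rangle=-\frac{\partial}{\partial\ell_{ij}}(w_i\alpha_i+w_j\alpha_j+w_l\alpha_l).
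\]
Summing over the triangles and using $d\ell_{ij}=dx_{ij}/(2\ell_{ij})$ yields \eqref{eq:formula}.

If $\sum_i w_i\,d\theta_i=0$, then the two outward normal derivatives of $w$ cancel at every edge. Green's formula on the triangles gives $\int|\nabla w|^2=0$.
\end{proof}

The next proposition is not needed for the proof of Theorem \ref{thm:main}. It shows that for admissible weights the local definition \eqref{eq:canonical} describes the actual Voronoi diagram, whose cells are
\[
W_i=\{p\in\tilde X: d(p,i)^2-w_i\le d(p,j)^2-w_j\text{ for all }j\in\tilde V\}.
\]

\begin{proposition}\label{prop:voronoi}
Consider a weighted Delaunay decomposition of a nonpositively curved surface $X$ with admissible $w$. For every $p\in\tilde X$, the set $\{i:p\in W_i\}$ is the vertex set of one cell of $\tilde G$. Each face arises from exactly one point $p$. For each edge $ij$, the set $W_i\cap W_j$ is a geodesic segment of length $c^w_{ij}\ell_{ij}$ that avoids the cone points and joins the points of the two adjacent faces.
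\end{proposition}

\begin{proof}
Normalize $\max w=0$. Define $u:\tilde X\to\mathbb{R}$ on each face by $u(q)=\mathrm{const}-\frac12|q-o_\phi|^2$, with $u(i)=-w_i/2$ at its vertices. Then $u$ is continuous and non-negative. It vanishes at the cone points, and all its directional derivatives there are positive. In a flat chart, $u+\frac12|q|^2$ is piecewise affine with gradients $o_\phi$. It is convex, with a strict crease along every edge, because $c^w>0$. Hence along any unit speed geodesic $u+t^2/2$ is convex, with a corner wherever the geodesic crosses an edge or passes through a vertex. Since $\tilde X$ is CAT(0), $\frac12d(p,\cdot)^2-t^2/2$ is convex as well. So
\[
U_p:=u+\tfrac12d(p,\cdot)^2
\]
is convex and proper. Let $M(p)$ be the convex set where it is minimal.

If $q\in M(p)$, then $[p,q]$ contains no cone point $z\ne q$, for otherwise $U_p(z)<U_p(q)$. If $q$ is not a vertex, then $[p,q]$ has a flat neighborhood. So $U_p$ is affine, hence constant, near $q$ on the open cell containing $q$. Thus $M(p)$ is a union of closed cells. It is a single cell, because it is convex and no segment in it crosses an edge or passes through a vertex. As $2U_p(i)=d(p,i)^2-w_i$, the first claim follows.

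Now let $q$ be an interior point of a face or an edge. By convexity and (H1), $q\in M(p)$ if and only if $\log_qp$ lies in the convex hull of the vectors $o_\phi-q$, over the faces $\phi$ containing $q$. Every vector of this hull equals $\log_qp$ for some $p$, since geodesics in $\tilde X$ extend. The geodesic $[q,p]$ then avoids the cone points, so $p$ is unique and depends locally isometrically on the vector. The hull is a point for a face. For an edge it is a segment of length $c^w_{ij}\ell_{ij}$ by \eqref{eq:reciprocal}, and at its ends $U_p$ is constant on an adjacent face.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:target}}

We first show that an admissible decomposition bounds the energy of every harmonic map from below. We then construct such a decomposition for the given $c$.

\begin{proposition}\label{prop:lower}
Suppose $(X,h)$ and $k$ satisfy (ii) of Theorem \ref{thm:main}, and let $x$ be the length vector of $h$. Then $D_c(x)=k$, and
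\[
D_c(y)\ \ge\ k\,dA_x(y)\qquad\text{for all }y\in\mathcal{K}.
\]
\end{proposition}

\begin{proof}
The faces are strictly convex, so $x$ is non-degenerate and $(X,h)=(X_x,f)$. Triangles in the same face share their power center, so $c=kc^w$ holds on all of $E'$. Normalize $\max w=0$. The functions $A$ and $\theta_i$ are homogeneous of degrees $1$ and $0$. Hence \eqref{eq:formula} gives $D_c(x)=kA(x)=k$.

Let $y$ be the length vector of a harmonic map $h':\tilde V\to Y$. By \eqref{eq:formula}, it suffices to prove that $(d\theta_i)_x(y)\ge0$ whenever $w_i<0$. By admissibility such a vertex has $\theta_i(x)=2\pi$. So the triangles around a lift of $i$ close up when laid out in the plane, with $i$ at $p_i$ and its neighbors at $p_j$. Summing \eqref{eq:reciprocal} around $i$ gives
\[
\sum_jc_{ij}(p_j-p_i)=0.
\]
For $t>0$, let $\sqrt t\,Y$ be $Y$ with distances multiplied by $\sqrt t$. In the Hadamard space $\mathbb{R}^2\times\sqrt t\,Y$, the point $(p_i,h'_i)$ minimizes the $c$-weighted sum of squared distances to the points $(p_j,h'_j)$, because it does so in each factor. The triangles formed by these points have squared sides $x+ty$. Proposition \ref{prop:angle} gives
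\[
\theta_i(x+ty)\ge2\pi=\theta_i(x),
\]
and the claim follows by differentiating at $t=0$.
\end{proof}

\begin{proposition}\label{prop:construct}
For every $c:E\to\mathbb{R}_{>0}$ there exist a pair $(X,h)$ of unit area and $k>0$ satisfying (ii) of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
Let $\overline{\mathcal{K}}$ be the closure of $\mathcal{K}$. The length of a diagonal is at most the perimeter of its face, so $\{y\in\overline{\mathcal{K}}:D_c(y)=1\}$ is compact. The maximum of $A$ on this set is positive by Proposition \ref{prop:cone}; call it $1/k$. Rescaling a maximum point, we get $x\in\overline{\mathcal{K}}$ with
\begin{equation}\label{eq:max}
A(x)=1,\qquad D_c(x)=k,\qquad D_c(y)\ge kA(y)\quad\text{for all }y\in\overline{\mathcal{K}}.
\end{equation}

\emph{Step 1: $x$ is non-degenerate and $X_x$ is nonpositively curved.} Take a non-degenerate $x^0\in\mathcal{K}$. Then $x+tx^0\in\overline{\mathcal{K}}$ for $t>0$. For each triangle, $\det(P_\Delta(x)+tP_\Delta(x^0))$ is a polynomial in $t$ with non-negative coefficients. Its linear coefficient is positive if $P_\Delta(x)\ne0$. If some $P_\Delta(x)$ had rank one, we would get $A(x+tx^0)\ge1+b\sqrt t$ for some $b>0$. Since $D_c(x+tx^0)=k+O(t)$, this contradicts \eqref{eq:max}. So all ranks are $0$ or $2$. A triangle of rank $0$ cannot share an edge with one of rank $2$, and $A(x)>0$. Hence all ranks are $2$. Proposition \ref{prop:angle} and continuity now give $\theta_i(x)\ge2\pi$ for all $i$.

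\emph{Step 2: the vertex weights.} Let $z$ be any non-degenerate length vector with all $\theta_i(z)\ge2\pi$. Let $y\in\mathcal{K}$ come from a least energy realization in $X_z$. By \eqref{eq:max} and Proposition \ref{prop:area},
\[
D_c(z)\ge D_c(y)\ge kA(y)\ge kA(z).
\]
Thus $x$ minimizes $D_c-kA$ under the constraints $\theta_i\ge2\pi$. By the last statement of Proposition \ref{prop:formula}, $\theta=(\theta_i)_{i\in V}$ is a submersion to the affine hyperplane on which $\sum_i\theta_i$ is $\pi$ times the number of triangles. Since $x$ is a minimum point on its own fiber, there is $w:V\to\mathbb{R}$ with
\begin{equation}\label{eq:lagrange}
D_c-k\,dA_x=-\frac k2\sum_iw_i\,(d\theta_i)_x .
\end{equation}
Let $i$ be a cone point and $j$ another vertex. There is a smooth path starting at $x$ along which $\theta_i$ decreases at unit speed, $\theta_j$ increases at unit speed, and the other angle sums stay fixed. It satisfies the constraints for a short time. Evaluating \eqref{eq:lagrange} on its initial velocity gives $\frac k2(w_i-w_j)\ge0$. So $w$ is admissible. Comparing \eqref{eq:lagrange} with \eqref{eq:formula} yields $c=kc^w$ on $E'$.

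\emph{Step 3: the faces.} Since $c^w$ vanishes on the diagonals, the triangles in a face of $G$ share their power center. Also $c^w>0$ on $E$. It remains to show that every corner of a face has angle less than $\pi$. The face is then a flat disk with straight sides and such corners, hence a strictly convex polygon.

Suppose $\theta_i=2\pi$. Then $\sum_jc_{ij}(p_j-p_i)=0$ by \eqref{eq:reciprocal}. If a corner at $i$ had angle at least $\pi$, all edges of $G$ at $i$ would point into a closed half-plane. There are at least three of them, so one would point into its interior, contradicting this equation.

Suppose $i$ is a cone point, and lay out a face $\phi$ at $i$. Since $w_i\ge w_j$, Equation \eqref{eq:center} gives $\langle o_\phi-p_i,p_j-p_i\rangle>0$ for all sides and diagonals $ij$ of $T$ in this corner. So the triangles forming the corner all point into one open half-plane, and their angles sum to less than $\pi$.
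\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $(X,h)=(X_x,f)$ and $k$ satisfy (ii). Let $(X',h')$ be any pair of unit area, and let $y\in\mathcal{K}$ be the length vector of a least energy realization in $X'$. Propositions \ref{prop:lower}, \ref{prop:concave} and \ref{prop:area} give
\[
D_c(h')\ge D_c(y)\ge k\,dA_x(y)\ge kA(y)\ge k\area(X')=k=D_c(h).
\]
So $(X,h)$ is a minimizer. If $D_c(h')=k$, then equality holds throughout. In that case $h'$ itself has least energy, and we may take $y$ to be its length vector. By Proposition \ref{prop:concave}, $y$ is a multiple of $x$, and $A(y)=1$ forces $y=x$. By Proposition \ref{prop:area}, $(X',h')=(X_x,f)$.

Thus a pair satisfying (ii) is the only minimizer, and its energy is $k$. Such a pair exists by Proposition \ref{prop:construct}. This proves existence, uniqueness and both implications.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:target}]
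Write $X_c=X_x$, let $y$ be the length vector of $h$, and let $\varphi$ be a filling of $h$. On each triangle, $\varphi$ is an affine map followed by a 1-Lipschitz map, and the latter does not increase energy. Propositions \ref{prop:concave} and \ref{prop:lower} give $k_c\,\mathcal{E}(\varphi)\le k_c\,dA_x(y)\le D_c(h)$.
\end{proof}

\section{Translation surfaces and the response matrix}

Let $S$ be oriented of genus $g\ge1$, and let $\{\cdot,\cdot\}$ be the cup product on $H^1(S;\mathbb{R})$. Each class $a$ contains a unique closed discrete 1-form $\omega^a$ of least energy, its harmonic representative. The response matrix $L$ of \cite{Lam22,LLY} is characterized by
\[
\{a,Lb\}=Q(a,b):=\sum_{ij\in E}c_{ij}\,\omega^a_{ij}\,\omega^b_{ij}.
\]
The form $Q$ is positive definite. By Williamson's normal form there is a $Q$-orthogonal symplectic basis $a_1,b_1,\dots,a_g,b_g$ with $Q(a_r,a_r)=Q(b_r,b_r)=k_r$ and $0<k_1\le\dots\le k_g$. The eigenvalues of $L$ are $\pm\sqrt{-1}\,k_r$.

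\begin{corollary}\label{cor:translation}
We have $k_c\le k_1$, with equality if and only if $X_c$ is a translation surface. If $g\ge2$, then $k_c<k_2$. Consequently $k_c^{2g}\le\det L$, with equality exactly when $g=1$.
\end{corollary}

\begin{proof}
Write $X_c=X_x$. A primitive of $\omega^{a_r}+\sqrt{-1}\,\omega^{b_r}$ is a harmonic map to $\mathbb{C}$, on which $\Gamma$ acts by translations. Its energy is $k_r$, and the signed areas of its triangles sum to $\{a_r,b_r\}=1$. For its length vector $y$ we get
\[
k_r=D_c(y)\ge k_c\,dA_x(y)\ge k_cA(y)\ge k_c .
\]
If $k_r=k_c$, then $y=x$ and all triangles are positively oriented. The map is then an orientation preserving developing map of $X_c$ whose holonomy consists of translations. Two such developing maps have proportional periods, so this happens for at most one $r$.

Conversely, if $X_c$ is a translation surface with period class $a+\sqrt{-1}\,b$, then
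\[
k_c\ge\tfrac12\big(Q(a,a)+Q(b,b)\big)\ge k_1\{a,b\}=k_1 .
\]
This is always the case for $g=1$. Finally, $\det L=(k_1\cdots k_g)^2$.
\end{proof}

For $g=1$ this recovers the identity $k_c^2=\det L$ behind \cite[Theorem 1.2]{Lam22}. In every genus, $\det L$ is a ratio of weighted counts of dual and primal spanning trees \cite{LLY}.

By Theorem \ref{thm:main}, an admissible weighted Delaunay decomposition of a translation surface minimizes its energy among all translation surfaces of the same genus and area. Without admissibility it need not even be a local minimizer in its own stratum.

\begin{example}\label{ex:L}
Take the L-shaped translation surface of genus two made of three unit squares. Their corners form one cone point of angle $6\pi$. Divide each square into four equal squares. Put $w=0$ at the cone point, $w=\frac3{16}$ at the midpoints of the sides, and $w=\frac38$ at the centers. In a small square $[0,\frac12]^2$ with the cone point at the origin, the power center is $(\frac1{16},\frac1{16})$. So this is a weighted Delaunay decomposition. Its canonical weight $c$ is $\frac14$ on the edges at the cone point and $\frac74$ on the edges at the centers. Energy and area both equal $3$.

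For small $t>0$, replace the middle, right and top squares by rectangles of sizes
\[
(1+t)\times(1-t),\qquad(1-2t)\times(1-t),\qquad(1+t)\times(1+2t).
\]
The new surface lies in the same stratum and has area $3+3t^2$. With the vertices at the midpoints and centers, an $a\times b$ rectangle contributes $\frac12(a^2+b^2)$ to the energy, for a total of $3+6t^2$.

The middle rectangle shares each of its four sides with another rectangle. In each case their extents perpendicular to that side differ by $3t$. Move the midpoint of each such side perpendicularly by $\varepsilon$ into the rectangle of larger extent. Each move changes the energy by $2\varepsilon^2-\frac{21}8t\varepsilon$, which is $-\frac{13}{16}t^2$ for $\varepsilon=t/2$. The energy becomes $3+\frac{11}4t^2$, which is less than the area. After rescaling to area $3$, the energy is less than $3$.
\end{example}

\section{Arbitrary cellular decompositions}\label{sec:general}

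We now drop the connectivity assumption. Consider the following electrical moves, performed $\Gamma$-equivariantly on $\tilde G$.
\begin{enumerate}[(a)]
\item Delete a loop, or merge parallel edges and add their weights.
\item Delete a finite connected set $B$ of vertices that has only one outside neighbor.
\item Replace a finite connected set $B$ that has exactly two outside neighbors $i,j$ by an edge $ij$. Its weight is the effective conductance between $i$ and $j$ of the edges meeting $B$.
\end{enumerate}

\begin{theorem}\label{thm:general}
Let $G$ be any cellular decomposition of a closed surface with $\chi(S)\le0$, and let $c:E\to\mathbb{R}_{>0}$. Finitely many of these moves lead to an essentially 3-connected decomposition $G'$ with weights $c'$. The function $\mathcal{D}_c$ has exactly one minimizer. Its surface is $X_{c'}$, its energy is $k_{c'}$, and it extends the weighted Delaunay decomposition that Theorem \ref{thm:main} assigns to $(G',c')$.
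\end{theorem}

\begin{proof}
Suppose (a) does not apply and $\tilde G$ is not 3-connected. Write $N(B)$ for the set of outside neighbors of $B\subset\tilde V$. Since $\tilde G$ has one end, some finite non-empty $B$ has $|N(B)|\le2$. Choose such a $B$ minimizing first $|N(B)|$ and then $|B|$. It is connected. The inequality
\[
|N(B\cup B')|+|N(B\cap B')|\le|N(B)|+|N(B')|
\]
shows that a translate $B'=\gamma B$ meeting $B$ equals $B$. Then $\gamma=1$, as $\Gamma$ is torsion free and acts freely. Suppose $\gamma B$ is adjacent to $B$ for some $\gamma\ne1$. Then $N(B)$ consists of one vertex of $\gamma B$ and one of $\gamma^{-1}B$. So $\bigcup_n\gamma^nB$ has no outside neighbor and equals $\tilde V$. This is impossible, because $\Gamma$ is not virtually cyclic.

The translates of $B$ are therefore disjoint and non-adjacent. We apply (b) or (c) to all of them at once, drawing the new edge in (c) along a path through $B$. Every move leaves an embedded graph with connected lift, hence a cellular decomposition, and lowers $|E|$. So the process ends at an essentially 3-connected decomposition.

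It remains to check that, in any $X$, each realization of the graph after a move has a unique least energy extension to the graph before the move, and that the two energies agree. This is clear for (a) and (b). For (c), project the images of $B$ to their nearest points on the geodesic $[h_i,h_j]$ in $\tilde X$. This lengthens no edge, and it strictly shortens every edge with exactly one end on the geodesic. So an optimal extension maps $B$ into the geodesic. There it is the unique solution of the scalar Dirichlet problem, whose energy is $\frac12\ell_{ij}^2$ times the effective conductance. Theorem \ref{thm:main} applied to $(G',c')$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BI} A. I. Bobenko and I. Izmestiev, Alexandrov's theorem, weighted Delaunay triangulations, and mixed volumes, \emph{Ann. Inst. Fourier} 58 (2008).

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

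\bibitem{CdV} Y. Colin de Verdi\`ere, Comment rendre g\'eod\'esique une triangulation d'une surface?, \emph{Enseign. Math.} 37 (1991).

\bibitem{dG} F. de Goes, P. Memari, P. Mullen and M. Desbrun, Weighted triangulations for geometry processing, \emph{ACM Trans. Graph.} 33 (2014).

\bibitem{EL} J. Erickson and P. Lin, A toroidal Maxwell--Cremona--Delaunay correspondence, arXiv:2003.10057.

\bibitem{Gl} D. Glickenstein, Geometric triangulations and discrete Laplacians on manifolds, arXiv:math/0508188.

\bibitem{GGLZ} X. D. Gu, R. Guo, F. Luo and W. Zeng, Discrete Laplace--Beltrami operator determines discrete Riemannian metric, arXiv:1010.4070.

\bibitem{HS} J. Hass and P. Scott, Simplicial energy and simplicial harmonic maps, arXiv:1206.2574.

\bibitem{KT} T. Kajigaya and R. Tanaka, Uniformizing surfaces via discrete harmonic maps, arXiv:1905.05427.

\bibitem{KaS} M. Katz and S. Sabourau, Systolically extremal nonpositively curved surfaces are flat with finitely many singularities, arXiv:1904.00730.

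\bibitem{KS93} N. Korevaar and R. Schoen, Sobolev spaces and harmonic maps for metric space targets, \emph{Comm. Anal. Geom.} 1 (1993).

\bibitem{Lam22} W. Y. Lam, Delaunay decompositions minimizing energy of weighted toroidal graphs, arXiv:2203.03846.

\bibitem{Lam24} W. Y. Lam, Discrete harmonic maps between hyperbolic surfaces, arXiv:2405.02205.

\bibitem{LLY} W. Y. Lam, O.-H. S. Lo and C. H. Yuen, Period matrices and homological quasi-trees on discrete Riemann surfaces, arXiv:2506.02317.

\bibitem{PS} A. Petrunin and S. Stadler, Metric minimizing surfaces revisited, arXiv:1707.09635.

\bibitem{PP} U. Pinkall and K. Polthier, Computing discrete minimal surfaces and their conjugates, \emph{Experiment. Math.} 2 (1993).

\bibitem{Re} Yu. G. Reshetnyak, Inextensible mappings in a space of curvature no greater than $K$, \emph{Siberian Math. J.} 9 (1968).

\bibitem{Tu} W. T. Tutte, How to draw a graph, \emph{Proc. London Math. Soc.} 13 (1963).

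\bibitem{vdH} H. van der Holst, A short proof of the planarity characterization of Colin de Verdi\`ere, \emph{J. Combin. Theory Ser. B} 65 (1995).

\end{thebibliography}

\end{document}
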